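\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\op}{\mathsf{p}}
\newcommand{\tG}{\widetilde{\Gamma}}
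\newcommand{\Germ}{\mathrm{Germ}}
\newcommand{\Bis}{\mathrm{Bis}_{\mathrm{loc}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}

\title{Minimal Models of Lie Pseudogroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when Cartan's systatic reduction exists and how far reduction can go. First, a pseudogroup in normal form reduces, up to Haefliger equivalence, to the local solutions of a Lie-Pfaffian groupoid if and only if its systatic algebroid is integrable. This removes two of the three hypotheses in the reduction theorem of Crainic and Yudilevich and shows that the remaining one is necessary. Second, at every point of a dense open set, and at every point in the transitive case, a regular Lie pseudogroup has a \emph{minimal model}: a Lie-Pfaffian groupoid of which every locally and continuously Cartan equivalent pseudogroup is a local prolongation. The minimal model is unique up to local isomorphism, has the least possible base dimension, and is a complete invariant of this equivalence. We show by example that it may fail to exist at exceptional points.
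\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\'Elie Cartan wanted to study a Lie pseudogroup independently of the space on which it happens to act. In finite type one does this by passing to a Lie group. In infinite type Cartan looked instead for superfluous variables, which he detected with his \emph{systatic system} \cite{Cartan1904,Cartan1937}. Crainic and Yudilevich \cite{CY} turned this procedure into a global theorem. Their theorem needs several hypotheses, and it does not say whether the reduced object is the smallest one, or whether equivalent pseudogroups have the same reduction. This paper contains:
\begin{itemize}
\item a necessary and sufficient condition for the systatic reduction to exist (Theorem \ref{thm:reduction});
\item an optimal reduction, the \emph{minimal model}, with its universal property (Theorem \ref{thm:minimal});
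\item examples showing that the systatic reductions of the standard normal forms can be arbitrarily far from optimal, and marking the limits of both theorems (Section \ref{sec:examples}).
\end{itemize}

\subsubsection*{The Systatic Reduction}

A pseudogroup in normal form consists of the local symmetries of a vector bundle-valued $1$-form $\Omega$ on a manifold $P$. Assuming constant rank, Cartan's systatic system is the orbit foliation of an action on $P$ of a Lie algebroid $\cS$. The reduction theorem \cite[\S3.2]{CY} says that the pseudogroup descends to the local solutions of a Lie-Pfaffian groupoid over the leaf space, provided that:
\begin{enumerate}[label=(H\arabic*)]
\item $\cS$ integrates to a source-connected Lie groupoid $\Sigma$;
\item the action of $\cS$ integrates to a free and proper action of $\Sigma$;
\item a certain representation of $\cS$ integrates to $\Sigma$.
\end{enumerate}
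We show that (H3) is not needed, that (H2) can always be arranged by replacing $(P,\Omega)$ with a locally isomorphic pair, and that (H1) is necessary. In particular, every transitive pseudogroup in normal form reduces, and an arbitrary one reduces near a generic orbit.

\subsubsection*{The Minimal Model}

The systatic system depends on the normal form, so it is not an invariant of the pseudogroup. We replace it by the \emph{rigid directions} $\cR$. Roughly, a direction is rigid if an element of the pseudogroup which agrees with the identity to high enough order at a point keeps agreeing with it along that direction. We prove that $\cR$ is generically a foliation, and that it is the systatic foliation of a suitable normal form, built from jets along the leaves of $\cR$. The reduction of this normal form lives in dimension $\mu=\operatorname{codim}\cR$. Every equivalent pseudogroup, classical or generalized, is locally a prolongation of it. Thus Cartan's relation ``to have a common prolongation'' becomes ``to have the same minimal model''.

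This result has the following limitations. It is local, as is the correspondence between Lie groups and Lie algebras. It concerns equivalences that are continuous in the jets, and in the intransitive case it holds on a dense open set. Examples \ref{ex:exceptional} and \ref{ex:wild} show that it is false without either of these last two restrictions. Finally, we assume that the jet groupoids of all large orders are smooth, as in \cite{OP}, whereas \cite{CY} imposes regularity in finitely many orders only. We do not know how far this can be weakened.

\subsubsection*{Relation to Earlier Work}

Cartan's essential invariants are discussed in \cite{Stormark,Valiquette}. Chrastina \cite{Chrastina} treats them in the language of diffieties and constructs a canonical composition series from Cauchy characteristics. Accornero and Cattafi \cite{AC} develop the gauge construction and Morita equivalence for Pfaffian groupoids. Fernandes and Smilde \cite{FSm} reduce relative algebroids along a systatic foliation, at the level of structure equations. In finite type, the link between complete realizations and integrability of algebroids is due to Fernandes and Struchiner \cite{FSt}, and Theorem \ref{thm:reduction} is an infinite-type counterpart. Our Proposition \ref{prop:quotient} is the argument of \cite{CY}, rewritten in terms of distributions.

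For transitive formal pseudogroups, models correspond to open subalgebras of a linearly compact Lie algebra \cite{GS}, and elements with exponentiable adjoint action are a familiar tool there \cite{CK}. Rigid directions play a similar role. Proposition \ref{prop:FK} is an analogue, for Lie equations, of the theorem of Fernando and Kac that locally finite elements form a subalgebra \cite{Fernando,Kac}. Its proof borrows the use of iterated formal maps of maximal generic rank from CR geometry \cite{BER}. We have not found Theorem \ref{thm:minimal} in the literature.

\subsubsection*{Structure of the Paper}

Section \ref{sec:reduction} proves the criterion for reduction. Section \ref{sec:local} sets up local Cartan equivalence and rigid directions. Section \ref{sec:minimal} constructs the minimal model, and Section \ref{sec:examples} contains the examples.

\subsubsection*{Prerequisites}

We work in the smooth category and use the terminology of \cite{CY}. Arrow spaces of Lie groupoids and total spaces of their principal bundles may be non-Hausdorff. Bases, source fibers and the fibers of principal bundles are Hausdorff.

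A \emph{generalized pseudogroup} $\Gamma$ over $M$ is a set of local bisections of a Lie groupoid $\cG\rightrightarrows M$ which contains the unit and is closed under products, inverses, restriction and gluing. Ordinary pseudogroups are the case $\cG=M\times M$. Germs of elements form an \'etale groupoid $\Germ(\Gamma)$. We call $\tG$, over $Q$, an \emph{isomorphic prolongation} of $\Gamma$ along a surjective submersion $Q\to M$ if $\Germ(\tG)$ is isomorphic over $Q$ to an action groupoid $\Germ(\Gamma)\ltimes Q$. \emph{Cartan equivalence} means having a common isomorphic prolongation.

A \emph{Lie-Pfaffian groupoid} $(\cG,\omega)$ is a Lie groupoid with a pointwise surjective multiplicative $1$-form, valued in a representation, such that $\ker\omega\cap\ker ds$ is involutive and equals $\ker\omega\cap\ker dt$. Its \emph{local solutions} are the local bisections $b$ with $b^*\omega=0$. They form a generalized pseudogroup $\Bis(\cG,\omega)$.

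\section{Reduction and Integrability}\label{sec:reduction}

After recalling the systatic action, we take the quotient when this action is principal. We then show how to make it principal.

\subsection{The Systatic Action}

Let $(\cC,\sigma)$ be a Cartan algebroid over $N$. Thus $\cC$ is a vector bundle with a bracket and a surjective anchor $\rho$, and $\sigma\subset\Hom(\cC,\ker\rho)$ is a subbundle. A \emph{realization} is a surjective submersion $I:P\to N$ with a form $\Omega\in\Omega^1(P;I^*\cC)$ such that $\rho\,\Omega=dI$ and
\[
d\Omega+\tfrac12[\Omega,\Omega]=\Pi\wedge\Omega
\]
for some $\Pi$ making $(\Omega,\Pi):TP\to I^*(\cC\oplus\sigma)$ an isomorphism. Through this isomorphism, sections $\alpha$ of $\cC$ and $S$ of $\sigma$ give vector fields $X_\alpha$ and $X_S$. Omitting $I^*$, we have \cite[\S1.2]{CY}
\begin{equation}\label{eq:structure}
\Omega[X_\alpha,X_{\alpha'}]=[\alpha,\alpha'],\qquad \Omega[X_\alpha,X_S]=S(\alpha),\qquad \Omega[X_S,X_{S'}]=0.
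\end{equation}
The pseudogroup $\Gamma(P,\Omega)$ consists of the local diffeomorphisms preserving $I$ and $\Omega$. It is in \emph{normal form} if its orbits are the fibers of $I$.

Let $\cS^0\subset\cC$ be the common kernel of the elements of $\sigma$, and suppose that it has constant rank. By \cite[\S3.1]{CY}, $\cS=\cS^0\oplus\sigma$ is a Lie algebroid, the \emph{systatic algebroid}. The assignment $e=(u,S)\mapsto X_e=X_u+X_S$ is a pointwise injective action of $\cS$ on $P$. It is independent of $\Pi$, and each $X_e$ is invariant under $\Gamma(P,\Omega)$. Its image $\cF=\Omega^{-1}(\cS^0)$ is the \emph{systatic foliation}.

For $e=(u,S)$ put $\bar e=u$, and define a derivation of $\cC$ by $D_e\alpha=[u,\alpha]-S(\alpha)$. On any manifold over $N$ on which $\cS$ acts, $D_e$ extends to a derivation of the pull-back of $\cC$ covering $X_e$. For a $\cC$-valued $1$-form $\eta$ we set
\[
(\cL_e\eta)(Y)=D_e(\eta(Y))-\eta[X_e,Y].
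\]
Since $\sigma$ kills $u$, the equations \eqref{eq:structure} give $\cL_e\Omega=0$. Because $e\mapsto X_e$ preserves brackets, this in turn gives the first two of the identities
\begin{equation}\label{eq:D}
\begin{gathered}
D_{[e,e']}=[D_e,D_{e'}],\qquad D_e\bar e'=\overline{[e,e']},\\
D_{fe}\alpha=fD_e\alpha-\rho(\alpha)(f)\,\bar e,\qquad \rho(D_e\alpha)=[\rho(\bar e),\rho(\alpha)].
\end{gathered}
\end{equation}
The other two follow from the definition of $D_e$.

We will use the following observation twice. Let $\cS$ also act on $P'\to N$, and let $\Omega'$ be a form on $P'$ with $\cL_e\Omega'=0$ and $\Omega'(X_e)=\bar e$. On $P'\times_NP$ consider the form $\theta=\Omega'-\Omega$ and the involutive distribution $\Delta$ spanned by the fields $(X_e,X_e)$. Then $\cL_e\theta=0$, so
\begin{equation}\label{eq:diagonal}
\Delta\subset\ker\theta,\ \text{ and the flows of the fields $(X_e,X_e)$ preserve $\Delta$ and $\ker\theta$.}
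\end{equation}

\subsection{The Principal Case}

\begin{proposition}\label{prop:quotient}
Let $(P,\Omega)$ be a realization. Suppose that the systatic action integrates to a principal action of a source-connected Lie groupoid $\Sigma$, with quotient $\pi:P\to B$. Then the gauge groupoid $\cG=(P\times_NP)/\Sigma\rightrightarrows B$ has a Lie-Pfaffian structure $\omega$ such that $\Gamma(P,\Omega)$ is an isomorphic prolongation of $\Bis(\cG,\omega)$ along $\pi$.
\end{proposition}

\begin{proof}
Let $\pr:P\times_NP\to\cG$ be the quotient map. The action $\pr(p',p)\cdot p=p'$ identifies $\cG\ltimes P$ with $P\times_NP$. The form $\theta$ is onto $\ker\rho$, so it has constant rank. The fibers of $\pr$ are the leaves of $\Delta$. By \eqref{eq:diagonal}, $\ker\theta=(d\pr)^{-1}(C)$ for a distribution $C$ on $\cG$.

Thus $v\in C$ if and only if $\Omega(v\cdot Y)=\Omega(Y)$ for one, and then for every, $Y\in TP$ over $ds(v)$. It follows that $C$ is a subgroupoid of $T\cG$ containing $TB$. Moreover $ds:C\to s^*TB$ is onto, because $\Omega$ is. Every such distribution is the kernel of a pointwise surjective multiplicative form $\omega$ with values in a representation \cite[\S3]{CSS}.

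For $(Y',Y)\in\ker\theta$ we have $Y\in\cF$ if and only if $Y'\in\cF$. Hence $C\cap\ker ds=C\cap\ker dt$. The preimage of this distribution is spanned by the fields $(X_e,X_e)$ and $(X_S,0)$, and it is involutive by \eqref{eq:structure}. So $(\cG,\omega)$ is Lie-Pfaffian.

A local bisection $b$ of $\cG$ induces a diffeomorphism $\tilde b$, and the two determine each other by
\begin{equation}\label{eq:lift}
\tilde b(p)=b(\pi(p))\cdot p,\qquad b(\pi(p))=\pr(\tilde b(p),p).
\end{equation}
The graph of $\tilde b$ is $\pr^{-1}(\operatorname{im}b)$, so $\tilde b^*\Omega=\Omega$ if and only if $b^*\omega=0$. Conversely, any $\phi\in\Gamma(P,\Omega)$ preserves the $X_e$. Hence $p\mapsto\pr(\phi(p),p)$ is locally constant along the fibers of $\pi$, and locally $\phi=\tilde b$. This gives the required isomorphism of germ groupoids.
\end{proof}

\subsection{Completing a Realization}

Hypothesis (H2) fails already for $P=(0,1)$ and $\Omega=dx$. So does the conclusion, since local translations do not extend to the whole interval. The remedy is to allow $P$ to change.

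Let $\Gamma(P,\Omega)$ be in normal form. A surjective submersion $\hat I:\hat P\to N$ with a $\cC$-valued form $\hat\Omega$ is \emph{locally isomorphic} to $(P,\Omega)$ if any two points $\hat p$ and $p$ over the same point of $N$ are related by a local diffeomorphism intertwining $\hat I,\hat\Omega$ with $I,\Omega$. These local diffeomorphisms form an equivalence of the two pseudogroups in Haefliger's sense. The pair $(\hat P,\hat\Omega)$ is locally a realization, which is all that Proposition \ref{prop:quotient} uses.

\begin{theorem}[reduction]\label{thm:reduction}
Let $\Gamma(P,\Omega)$ be in normal form, with $\cS^0$ of constant rank. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item The Lie algebroid $\cS$ is integrable.
\item There exist $(\hat P,\hat\Omega)$ locally isomorphic to $(P,\Omega)$, a surjective submersion $\pi:\hat P\to B$ whose fibers are Hausdorff and are the systatic leaves, and a Lie-Pfaffian groupoid $(\cG,\omega)$ over $B$, such that $\Gamma(\hat P,\hat\Omega)$ is an isomorphic prolongation of $\Bis(\cG,\omega)$ along $\pi$.
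\item The same holds with an arbitrary generalized pseudogroup over $B$ in place of $\Bis(\cG,\omega)$.
\end{enumerate}
In (b), one can take for $B$ any complete transversal of $\cF$ of dimension $\operatorname{codim}\cF$.
\end{theorem}

\begin{proof}
Clearly (b) implies (c).

\smallskip
\noindent\emph{(a) implies (b).} Let $\Sigma$ be the source-simply connected integration of $\cS$, and let $B\to P$ be an immersed transversal meeting every leaf. Put
\[
\hat P=\{(g,x)\in\Sigma\times B\mid s(g)=I(x)\},\qquad \hat I(g,x)=t(g),\qquad \pi(g,x)=x.
\]
This is a principal $\Sigma$-bundle over $B$ with simply connected fibers. Denote its fundamental vector fields by $\hat X_e$. Since $I|_B$ is transverse to the orbits of $\Sigma$ and meets all of them, $\hat I$ is a surjective submersion.

In $\hat P\times_NP$, the local leaves of $\Delta$ through the points $((1,x),x)$ sweep out a graph. So near each point of the unit section there is a local diffeomorphism $\psi_0:\hat P\to P$ over $N$ with $\psi_0(1,x)=x$ and $(\psi_0)_*\hat X_e=X_e$. Its germ is unique.

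Next we construct $\hat\Omega$. The linear maps $\eta:T_{\hat p}\hat P\to\cC_{\hat I(\hat p)}$ satisfying
\[
\rho\,\eta=d\hat I,\qquad \eta(\hat X_e)=\bar e\quad\text{for all }e
\]
form an affine bundle over $\hat P$. Let $\eta$ be a section. By the second and fourth identities in \eqref{eq:D}, $\cL_e\eta$ kills the fields $\hat X_{e'}$ and takes values in $\ker\rho$. Thus it is a section of the model vector bundle. By the third identity,
\[
(\cL_{fe}\eta-f\cL_e\eta)(Y)=-df(\rho\,\eta(Y))\,\bar e+df(d\hat I(Y))\,\eta(\hat X_e)=0.
\]
So $\cL$ is an affine connection along the fibers of $\pi$, and it is flat by the first identity. The fibers being simply connected, the values of $\psi_0^*\Omega$ along the unit section extend uniquely to a smooth section $\hat\Omega$ with $\cL_e\hat\Omega=0$. By uniqueness, $\hat\Omega=\psi_0^*\Omega$ near the unit section.

Call a local diffeomorphism $\psi:\hat P\to P$ over $N$ a \emph{chart} if $\psi^*\Omega=\hat\Omega$ and $\psi_*\hat X_e=X_e$ for all $e$. This means that its graph is tangent to $\ker\theta$ and that $\Delta$ is tangent to its graph. By \eqref{eq:diagonal}, the flows of the fields $(\hat X_e,X_e)$ carry charts to charts. Since $\Gamma(P,\Omega)$ is in normal form, a point $\hat p$ in the domain of a chart can be sent by a chart to \emph{any} point of $P$ over $\hat I(\hat p)$.

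The union $Z$ of the domains of charts is open and contains the unit section. We claim that it is closed in each fiber of $\pi$. Let $\hat p$ be in the closure of $Z$ within a fiber, and choose $p\in P$ over $\hat I(\hat p)$. There is a small section $e$ such that the time-one flow of $(\hat X_e,X_e)$ takes $(\hat p,p)$ to a pair $(\hat p',p')$ with $\hat p'\in Z$. Some chart sends $\hat p'$ to $p'$. Flowing back gives a chart at $\hat p$, as claimed.

Hence $Z=\hat P$, and $(\hat P,\hat\Omega)$ is locally isomorphic to $(P,\Omega)$, with systatic action $\hat X$. Now apply Proposition \ref{prop:quotient}.

\smallskip
\noindent\emph{(c) implies (a).} We drop the hats. Let $I(p)=I(p')$. Some germ of $\Gamma(P,\Omega)$ sends $p$ to $p'$, and by (c) it extends to a neighborhood of the whole leaf of $p$. We obtain a diffeomorphism $\kappa_{p',p}$ from the leaf of $p$ onto the leaf of $p'$, which sends $p$ to $p'$ and preserves $I$ and all $X_e$. These properties determine it, since the $X_e$ span the connected leaves.

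The point $\kappa_{p',p}(q)$ depends smoothly on $(q,p,p')$. Indeed, near a given triple we can write $q=\varphi^{\sum\tau_ie_i}\circ\varphi(p)$. Here $\varphi$ is a fixed composition of flows of fields $X_e$, the $e_i$ are a local frame of $\cS$, $\varphi^e$ is the time-one flow of $X_e$, and $\tau$ is a smooth function of $(q,p)$. Then $\kappa_{p',p}(q)=\varphi^{\sum\tau_ie_i}\circ\varphi(p')$.

Let $\Sigma$ be the quotient of $P\times_BP$ by the relation $(q,p)\sim(\kappa_{p',p}(q),p')$. It is a groupoid over $N$, with $s[q,p]=I(p)$, $t[q,p]=I(q)$ and $[r,q][q,p]=[r,p]$. A local section $\zeta$ of $I$ identifies the part of $\Sigma$ whose source lies in the domain of $\zeta$ with the manifold $\{(q,x)\mid\pi(q)=\pi(\zeta(x))\}$. The transition maps and the groupoid operations are smooth because $\kappa$ is. So $\Sigma$ is a Lie groupoid. Its source fibers are the leaves and its right-invariant vector fields are the $X_e$. Thus it integrates $\cS$.
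\end{proof}

\begin{corollary}\label{cor:generic}
Let $\Gamma(P,\Omega)$ be any pseudogroup in normal form. Every nonempty open subset of $N$ contains a nonempty open set $V$ such that $\cS^0|_V$ has constant rank and the conditions of Theorem \ref{thm:reduction} hold for $I^{-1}(V)$. In particular, they hold for $P$ if the pseudogroup is transitive.
\end{corollary}

\begin{proof}
By semicontinuity, we can choose $V$ on which $\cS^0$ and its anchor have constant rank. Shrink $V$ to a foliation chart for the orbits of $\cS$. A Lie algebroid with contractible orbits has trivial monodromy groups and is therefore integrable \cite[Theorem 4.1]{CF}. In the transitive case $N$ is a point.
\end{proof}

\section{Local Cartan Equivalence}\label{sec:local}

This section concerns arbitrary generalized pseudogroups. We define the equivalence relation under which the minimal model is unique, and we extract an invariant of it.

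\subsection{Local Prolongations}

Besides its \'etale topology, $\Germ(\Gamma)$ has the coarser \emph{jet topology}. This is the coarsest topology making all the maps $j^k:\Germ(\Gamma)\to J^k\cG$ continuous. We write $\Gamma^k_y$ for the group of germs at $y$ whose $k$-jet is a unit. An isomorphic prolongation is \emph{continuous} if the isomorphism of germ groupoids is also a homeomorphism for the jet topologies. By \eqref{eq:lift}, the prolongations of Section \ref{sec:reduction} are continuous.

\begin{definition}
Let $\tG$ and $\Gamma$ be generalized pseudogroups over $Q$ and $M$. A \textbf{local prolongation} $(\tG,q)\to(\Gamma,x)$ consists of a submersion $\pi$ from a neighborhood $Q'$ of $q$ to $M$ with $\pi(q)=x$, a jet-open neighborhood $W$ of $1_q$ in $\Germ(\tG)|_{Q'}$, and a map $\Phi:W\to\Germ(\Gamma)$, such that:
\begin{enumerate}
\item $s\Phi=\pi s$, $t\Phi=\pi t$, and $\Phi(gh)=\Phi(g)\Phi(h)$ whenever $g,h,gh\in W$;
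\item $(\Phi,s):W\to\Germ(\Gamma)\times_MQ'$ is an open embedding, both for the \'etale and for the jet topologies.
\end{enumerate}
We then call $(\tG,q)$ a local prolongation of $(\Gamma,x)$. It is a \textbf{local isomorphism} if $\pi$ is a local diffeomorphism. \textbf{Local Cartan equivalence} is the equivalence relation generated by local prolongations.
\end{definition}

After shrinking $W$, local prolongations can be composed and local isomorphisms can be inverted. A local prolongation at $q$ is also one at all nearby points. Continuous isomorphic prolongations and restrictions to open sets are local prolongations. So local Cartan equivalence includes both continuous Cartan equivalence and Haefliger equivalence. For Lie groups, viewed as generalized pseudogroups over a point, local isomorphism has its usual meaning.

We write $\Lambda(g,y)$ for the element of $W$ with source $y$ and image $g$, when it exists. Continuity forces $\Phi$ and $\Lambda$ to have finite order, in the following sense.

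\begin{lemma}\label{lem:order}
For every $l$ there is a $k$ such that, for all $y$ near $q$, the maps $\Phi$ and $\Lambda(\cdot,y)$ are defined on $\tG^k_y$ and $\Gamma^k_{\pi(y)}$ respectively, and
\[
\Phi(\tG^k_y)\subset\Gamma^l_{\pi(y)},\qquad \Lambda(\Gamma^k_{\pi(y)},y)\subset\tG^l_y.
\]
\end{lemma}

\begin{proof}
We use two facts, valid for both pseudogroups. First, a jet-neighborhood of $1_x$ contains $\Gamma^k_y$ for all large $k$ and all $y$ near $x$. Second, for each $l$ there is a jet-neighborhood of $1_x$ such that every subgroup of an isotropy group inside it has trivial $l$-jets. To see the second fact, take coordinates $(y,v)$ on $J^l\cG$ in which $y$ is the source and the units are $v=0$. Squaring an isotropy element then replaces $v$ by $2v+O(|v|^2)$.

The first inclusion follows from these facts and the continuity of $\Phi$. For the second we must also show that the lifts fix $y$. Choose coordinates around $q$ in which $\pi$ is a linear projection. Choose a ball $O$ around $q$ and an integer $k$ so that, for $y\in O$ and $g\in\Gamma^k_{\pi(y)}$, the lifts $\Lambda(g,y)$ exist, products of two of them lie in $W$, and the diffeomorphism germs underlying them have derivative within $\frac12$ of the identity. By \'etale continuity, $f_g(y)=t(\Lambda(g,y))$ is smooth along the fiber of $\pi$ in $O$, and $\|df_g-\id\|\le\frac12$.

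Increase $k$ and choose a smaller ball $O'$ so that $f_g(y)\in O$ for all $y\in O'$ and all such $g$. For these $y$ we have $\Lambda(gh,y)=\Lambda(g,f_h(y))\Lambda(h,y)$. Hence
\[
|f_{g^2}(y)-y|=|f_g(f_g(y))-y|\ge\tfrac32\,|f_g(y)-y|.
\]
Applying this to $g,g^2,g^4,\dots$ shows that $f_g(y)=y$. So the lifts form a subgroup of the isotropy group at $y$. This subgroup lies in any prescribed jet-neighborhood of $1_q$ once $k$ is large and $y$ is close to $q$, and the second fact applies.
\end{proof}

\subsection{Rigid Directions}

\begin{definition}
A locally defined vector field $X$ on $M$ is \textbf{rigid} for $\Gamma$ if, for every $l$, each point of its domain has a neighborhood $U$ and an integer $k$ with the following property. If $y\in U$, $b\in\Gamma$ and $j^k_yb$ is a unit, then $j^lb$ is a unit along the integral curve of $X$ through $y$, for small time. We denote by $\cR_x\subset T_xM$ the set of values at $x$ of rigid vector fields.
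\end{definition}

For an ordinary pseudogroup, an invariant vector field is rigid, with $k=l$. So $\cR$ contains the systatic foliation of any normal form. At this stage it is not clear that $\cR_x$ is a vector space.

\begin{proposition}\label{prop:invariance}
For a local prolongation $(\tG,q)\to(\Gamma,x)$ we have $\cR_q=(d\pi)^{-1}(\cR_x)$. In particular, $\ker d_q\pi\subset\cR_q$.
\end{proposition}

\begin{proof}
By \'etale continuity, if $\Phi$ sends the germ of $\tilde b$ at $y$ to the germ of $b$ at $\pi(y)$, then it does so at all points near $y$.

Let $X$ be rigid near $x$, and let $Y$ be any vector field near $q$ that is $\pi$-related to $X$. Suppose that $\tilde b$ has trivial jet of high order at $y$. By Lemma \ref{lem:order}, the same is true of $b$ at $\pi(y)$. By rigidity, it remains true along the integral curve of $X$. By Lemma \ref{lem:order} again, $j^l\tilde b$ is trivial along the integral curve of $Y$. The orders needed depend only on $l$, locally uniformly in $y$. So $Y$ is rigid, which proves that $(d\pi)^{-1}(\cR_x)\subset\cR_q$.

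Conversely, let $Y$ be rigid near $q$. Since $0\in\cR_x$, we may assume that $d\pi(Y_q)\ne0$. Choose a submanifold through $q$ of dimension $\dim M-1$ whose tangent space, together with $Y_q$, projects onto $T_xM$. Its flow-out under $Y$ is the image of a local section $\zeta$ of $\pi$. Let $X=d\pi(Y\circ\zeta)$. Then $\zeta$ maps integral curves of $X$ to integral curves of $Y$. The argument above, with $\Phi$ and $\Lambda$ interchanged, shows that $X$ is rigid.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $(\pi_i,\Phi_i):(\tG,q)\to(\Gamma_i,x_i)$, $i=1,2$, be local prolongations with $\ker d\pi_1\subset\ker d\pi_2$ near $q$. Then there is a local prolongation $(\Gamma_1,x_1)\to(\Gamma_2,x_2)$ through which the second one factors near $1_q$.
\end{lemma}

\begin{proof}
Locally, $\pi_1$ is a projection $M_1\times F\to M_1$, and $\pi_2=\pi\circ\pi_1$ for a submersion $\pi$. Shrink $W$ so that $(\Phi_1,s)$ identifies it with $W_1\times F'$, where $W_1$ is a jet-open neighborhood of $1_{x_1}$ and $F'\subset F$ is a ball.

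For $g\in W_1$, the restriction of $\Phi_2$ to $\{g\}\times F'$ is an \'etale-continuous map into a source fiber of $\Germ(\Gamma_2)$. That fiber is discrete, so the map is a constant $\Phi(g)$. Thus $\Phi_2=\Phi\circ\Phi_1$. Composable elements close to $1_{x_1}$ have composable lifts whose product lies in $W$. Hence $\Phi$ is multiplicative on a smaller neighborhood. Finally, $(\Phi_2,s)=(\Phi,s)\times\id_{F'}$, so $(\Phi,s)$ is an open embedding for both topologies.
\end{proof}

\section{The Minimal Model}\label{sec:minimal}

We now return to ordinary pseudogroups, and write $J^k\Gamma\subset J^kM$ for the groupoid of $k$-jets of elements of $\Gamma$.

\begin{definition}
A pseudogroup $\Gamma$ on $M$ is a \textbf{regular Lie pseudogroup} if there is an $l_0\ge1$ such that:
\begin{enumerate}
\item every local diffeomorphism whose $l_0$-jets lie in $J^{l_0}\Gamma$ belongs to $\Gamma$;
\item for all $k\ge l_0$, $J^k\Gamma$ is an embedded Lie subgroupoid of $J^kM$, and $J^{k+1}\Gamma\to J^k\Gamma$ is a submersion with connected fibers.
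\end{enumerate}
\end{definition}

The fibers are automatically connected, being affine spaces, when $J^{k+1}\Gamma$ is the prolongation of the equation $J^k\Gamma$.

\begin{theorem}[minimal model]\label{thm:minimal}
Let $\Gamma$ be a regular Lie pseudogroup on $M$. There is a dense open invariant subset $M^\circ\subset M$, equal to $M$ if $\Gamma$ is transitive, on which $\cR$ is an involutive distribution of locally constant rank and the following holds. Let $x\in M^\circ$ and $\mu=\dim M-\dim\cR_x$.
\begin{enumerate}
\item \emph{(Existence.)} The restriction of $\Gamma$ to some invariant neighborhood $U$ of $x$ has a continuous isomorphic prolongation in normal form, along a map $s:P\to U$, with integrable systatic algebroid and systatic foliation $(ds)^{-1}(\cR)$. Its reduction $\Gamma_{\min}$ consists of the local solutions of a Lie-Pfaffian groupoid over a manifold $B$ of dimension $\mu$. Moreover, $(\Gamma,x)$ is a local prolongation of $(\Gamma_{\min},o)$ for some $o\in B$.
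\item \emph{(Universality.)} Every pointed generalized pseudogroup that is locally Cartan equivalent to $(\Gamma,x)$ is a local prolongation of $(\Gamma_{\min},o)$. In particular, its base has dimension at least $\mu$, and if equality holds then it is locally isomorphic to $(\Gamma_{\min},o)$.
\item \emph{(Classification.)} Two regular Lie pseudogroups are locally Cartan equivalent at such points if and only if their minimal models are locally isomorphic.
\end{enumerate}
\end{theorem}

The proof has two ingredients. The first is a foliation $\cB\supset\cR$, computed from the linearized defining equations. The second is a normal form in which $\cB$ is systatic.

\subsection{Ingredient 1: Bounded Vector Fields}

For $k\ge l_0$, let $A^k\subset J^kTM$ be the Lie algebroid of $J^k\Gamma$. Let $L_x=\varprojlim A^k_x$, a space of formal vector fields at $x$, and let $L^k_x$ consist of its elements with vanishing $k$-jet. Then $L_x/L_x^k=A^k_x$ for $k\ge l_0$, and $\Gamma$ permutes the spaces $L^k_x$ by push-forward. For $m>l\ge l_0$, the kernel of $J^m\Gamma\to J^l\Gamma$ at $x$ is a connected Lie subgroup of a unipotent group. Therefore
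\begin{equation}\label{eq:exp}
\ker(J^m\Gamma\to J^l\Gamma)_x=\exp(L^l_x/L^m_x).
\end{equation}

Consider the sheaf of linear differential operators $\op$ from vector fields to functions. Let $\cM$ be its quotient by the operators satisfying $(\op\xi)(y)=0$ for all $y$ and all $\xi\in L_y$. Let $\cM_l\subset\cM$ be the image of the operators of order at most $l$. For $l\ge l_0$ this is the sheaf of sections of $(A^l)^*$, so
\begin{equation}\label{eq:filtration}
\op\in\cM_l\quad\Longleftrightarrow\quad(\op\xi)(y)=0\ \text{ for all $y$ and all $\xi\in L^l_y$}.
\end{equation}
If a function on $J^kM$ vanishes on $J^k\Gamma$, its total derivatives vanish on $J^{k+1}\Gamma$. Linearizing at the units, we see that $\nabla_X\op=X\circ\op$ is well defined on $\cM$. Consequently, for $\op\in\cM$ and $\xi\in L_y$, the whole formal power series $\op\xi$ is well defined.

\begin{definition}
A vector field $X$ is \textbf{$c$-bounded}, for an integer $c\ge l_0$, if $\nabla_X^j\cM_0\subset\cM_c$ for all $j\ge0$. We denote by $\cB_x$ the set of values at $x$ of vector fields that are $c$-bounded near $x$ for some $c$.
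\end{definition}

The identity $\nabla_X^j\nabla_Y=\sum_i\binom ji\nabla_{\mathrm{ad}_X^iY}\nabla_X^{j-i}$ and induction on $l$ show that a $c$-bounded field satisfies
\begin{equation}\label{eq:shift}
\nabla_X^j\cM_l\subset\cM_{l+c}\qquad\text{for all }j,l\ge0.
\end{equation}

\begin{lemma}\label{lem:RB}
We have $\cR_x\subset\cB_x$.
\end{lemma}

\begin{proof}
Let $X$ be rigid, and take $U$ and $k\ge l_0$ as in the definition of rigidity for $l=0$. Let $y\in U$ and $\xi\in L^k_y$, and let $\gamma$ be the integral curve of $X$ through $y$. By \eqref{eq:exp}, the formal flow $\exp(\tau\xi)$ agrees to any prescribed order with an element of $\Gamma$. That element fixes $\gamma$ pointwise near $y$. Hence $\exp(\tau\xi)\circ\gamma=\gamma$ as formal series. Differentiating in $\tau$ gives $\xi\circ\gamma=0$. So $(X^j\op\xi)(y)=0$ for all $j$ and all $\op\in\cM_0$. By \eqref{eq:filtration}, $X$ is $k$-bounded on $U$.
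\end{proof}

A sum of bounded fields is not obviously bounded, since its powers contain arbitrarily long words in the summands. The next result deals with this.

\begin{proposition}\label{prop:FK}
Let $X_1,\dots,X_r$ be $c$-bounded on an open set, and let $n=\dim M$. If $Y_1,\dots,Y_j$ belong to the $C^\infty$-module generated by the $X_i$ and their iterated brackets, then
\[
\nabla_{Y_1}\cdots\nabla_{Y_j}\cM_l\subset\cM_{l+nc}\qquad\text{for all }l.
\]
\end{proposition}

\begin{proof}
Fix a point $y$, an element $\op\in\cM_l$ and $\xi\in L^{l+nc}_y$, and put $f=\op\xi$. By \eqref{eq:filtration}, we must show that $(Y_1\cdots Y_jf)(y)=0$.

For a word $(i_1,\dots,i_d)$, consider the Taylor series at $0$ of the composition of flows
\[
\gamma(t_1,\dots,t_d)=\varphi^{X_{i_d}}_{t_d}\circ\cdots\circ\varphi^{X_{i_1}}_{t_1}(y).
\]
Up to factorials, the coefficients of $\gamma^*f$ are the numbers $(X_{i_1}^{j_1}\cdots X_{i_d}^{j_d}f)(y)$. By \eqref{eq:shift}, they all vanish if $d\le n$.

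Let $\mathbb K$ be the fraction field of $\R[[t_1,\dots,t_d]]$. Call a vector field $Y$ \emph{tangent} to $\gamma$ if $Y\circ\gamma$ lies in the $\mathbb K$-span of the partial derivatives of $\gamma$. Equivalently, $\gamma^*\circ Y=Z\circ\gamma^*$ for some $Z=\sum a_i\partial_{t_i}$ with $a_i\in\mathbb K$. The second description shows that tangent fields form a module closed under brackets, and that they preserve $\ker\gamma^*$.

If $X_i$ is not tangent to $\gamma$, append $i$ to the word. At $t_{d+1}=0$, the new Jacobian consists of the old one and the column $X_i\circ\gamma$. So its rank over the fraction field is strictly larger. The rank never exceeds $n$. Starting from the empty word, we therefore reach a word of length $d\le n$ for which every $X_i$ is tangent. Then every $Y_i$ is tangent, and $\gamma^*f=0$ implies $\gamma^*(Y_1\cdots Y_jf)=0$. Evaluate at $t=0$.
\end{proof}

Thus each $\cB_x$ is a vector space, and $\cB$ is $\Gamma$-invariant. Its dimension is lower semicontinuous, hence locally constant on a dense open invariant set $M'$. On $M'$, the distribution $\cB$ is smooth and involutive. Moreover, locally on $M'$ there is an integer $c$ such that
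\begin{equation}\label{eq:joint}
\nabla_{Y_1}\cdots\nabla_{Y_j}\cM_l\subset\cM_{l+c}\qquad\text{for all $j$, $l$ and all sections $Y_i$ of $\cB$}.
\end{equation}

\subsection{Ingredient 2: A Normal Form Adapted to $\cB$}

We use the following form of Cartan's Second Fundamental Theorem \cite[\S2.2]{CY}. Let $(\cH,\omega)$ be a Lie-Pfaffian groupoid over $M$ with coefficients $E$, which is then a Lie algebroid with an anchor $\rho$. Let $\sigma$ be the restriction of $\ker\omega\cap\ker ds$ to the units. The \emph{symbol map} $\partial:\sigma\to\Hom(TM,E)$ is given up to sign by $\partial\xi(v)=d\omega(\xi,\hat v)$, where $\hat v\in\ker\omega$ lifts $v$. An \emph{integral connection} is a splitting of $ds$ on whose image $\omega$ and $d\omega$ vanish.

Suppose that $\partial$ is injective and that an integral connection exists. Then $t:\cH\to M$ and $\Omega=(dt,\omega)$ form a realization of a Cartan algebroid $(TM\oplus E,\sigma)$, in which $\xi\in\sigma$ acts by
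\begin{equation}\label{eq:symbolaction}
(v,\alpha)\longmapsto\big(0,\partial\xi(\rho(\alpha)-v)\big).
\end{equation}
The pseudogroup $\Gamma(\cH,\Omega)$ is generated by the maps $h\mapsto h\cdot b(s(h))^{-1}$ with $b\in\Bis(\cH,\omega)$. It is an isomorphic prolongation of $\Bis(\cH,\omega)$ along $s$.

\begin{proposition}\label{prop:normalform}
Every nonempty open subset of $M'$ contains a nonempty open set $V$ with the following property. The restriction of $\Gamma$ to $U=\Gamma\cdot V$ has a continuous isomorphic prolongation in normal form, along a map $s:P\to U$, with integrable systatic algebroid and systatic foliation $(ds)^{-1}(\cB)$.
\end{proposition}

\begin{proof}
The idea is to replace jets at a point by jets along the formal leaf of $\cB$ through that point.

\smallskip
\noindent\emph{Step 1: the groupoids.} Use foliated coordinates $(z,w)$, in which the leaves are the level sets of $z$. Let $\cI_x$ be the ideal of formal power series at $x$ that vanish on the leaf through $x$. Write $\xi_{\alpha\beta}=\partial_z^\alpha\partial_w^\beta\xi(x)$ and put
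\[
\fk^i_x=\{\xi\in L_x\mid\xi\equiv0\bmod\cI_x^{i+1}\}=\{\xi\in L_x\mid\xi_{\alpha\beta}=0\text{ for $|\alpha|\le i$ and all $\beta$}\}.
\]
On an open set where \eqref{eq:joint} holds, we have $L^{i+c}_x\subset\fk^i_x\subset L^i_x$. Put $l=l_0$ and $m=l+1+c$, and from now on let $i\in\{l,l+1\}$.

The space $\fk^i_x/L^m_x\subset A^m_x$ is the common kernel of a family of smooth sections of $(A^m)^*$. So, after shrinking the open set, these spaces form smooth subbundles. All of this is $\Gamma$-invariant. We may therefore replace $M$ by the saturation of the open set.

Let $K^i=\exp(\fk^i/L^m)$, a closed embedded submanifold of $J^m\Gamma$. Suppose that $\phi\in\Gamma$ has trivial $i$-jet at $x$. By \eqref{eq:exp}, its Taylor series is $\exp\xi$ with $\xi\in L^i_x$. The series for $\exp$ and $\log$ show that $\xi$ maps all formal functions into $\cI_x^{i+1}$ if and only if $\phi^*-\id$ does. Since $L^m_x\subset\fk^i_x$, we obtain
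\begin{equation}\label{eq:K}
j^m_x\phi\in K^i\quad\Longleftrightarrow\quad\phi\equiv\id\bmod\cI_x^{i+1}.
\end{equation}
As $\Gamma$ preserves $\cB$, it follows that $K^i$ is a bundle of normal subgroups. Hence $\cH^i=J^m\Gamma/K^i$ is a Hausdorff Lie groupoid. Each $\phi\in\Gamma$ defines a local bisection $[\phi]^i$ of it, and every arrow lies on such a bisection.

By \eqref{eq:K}, the derivatives $\phi_{\alpha\beta}=\partial^\alpha_z\partial^\beta_w\phi(x)$ with $|\alpha|\le i$ are well-defined local functions on $\cH^i$ and, together with the source, they separate points. They are smooth, since all the projections $J^{m'}\Gamma\to\cH^i$, $m'\ge m$, are surjective submersions. Their differentials, together with $ds$, span the cotangent spaces of $\cH^i$. Indeed, a vector $\xi\circ\phi$ tangent to a source fiber is killed by all of them exactly when $\xi\in\fk^i_{\phi(x)}$.

\smallskip
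\noindent\emph{Step 2: the Pfaffian structure.} By the last remark, the $1$-jet of $[\phi]^l$ at $x$ depends only on $[\phi]^{l+1}_x$. This defines a Lie groupoid morphism from $\cH:=\cH^{l+1}$ to $J^1\cH^l$, which lifts the surjective submersion $\pr:\cH\to\cH^l$. Pull back the Cartan form of $J^1\cH^l$. The result is a multiplicative form $\omega$ on $\cH$, with values in the Lie algebroid $E$ of $\cH^l$. At $h=[\phi]^{l+1}_x$ it is the right translate of $d\pr-d_x[\phi]^l\circ ds$. So $\omega$ is pointwise surjective, and
\begin{equation}\label{eq:dt}
dt-\rho\,\omega=d_x\phi\circ ds.
\end{equation}
It follows that $\ker\omega\cap\ker ds=\ker d\pr=\ker\omega\cap\ker dt$. Thus $(\cH,\omega)$ is Lie-Pfaffian, with $\sigma=\fk^l/\fk^{l+1}$.

Let $\alpha+a$ denote the multi-index $\alpha$ with its $a$-th entry raised by one. The distribution $\ker\omega$ is cut out by the forms
\[
d\phi_{\alpha\beta}-\sum_a\phi_{\alpha+a,\beta}\,dz^a-\sum_b\phi_{\alpha,\beta+b}\,dw^b,\qquad|\alpha|\le l.
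\]
Along a local solution, these equations show inductively that the $\phi_{\alpha\beta}$ with $|\alpha|\le l+1$ are the derivatives of the underlying diffeomorphism $\phi$. Hence the $l$-jets of $\phi$ lie in $J^l\Gamma$, so $\phi\in\Gamma$ and the solution is $[\phi]^{l+1}$. This identifies $\Bis(\cH,\omega)$ with $\Gamma$.

Differentiating the same forms, we find that for $\xi\in\fk^l_x$ the components of $\partial\xi(v)$ are, up to sign,
\begin{equation}\label{eq:symbol}
\sum_a\xi_{\alpha+a,\beta}\,dz^a(v),\qquad|\alpha|\le l.
\end{equation}
The terms involving $dw$ vanish because $\xi\in\fk^l_x$. Hence $\partial$ is injective on $\sigma$, and
\[
\cN_x:=\{v\in T_xM\mid\partial\xi(v)=0\text{ for all }\xi\in\sigma_x\}\ \supset\ \cB_x.
\]

Composing local sections of $J^{m+1}\Gamma\to\cH$ with the map $j^{m+1}_x\phi\mapsto d_x[\phi]^{l+1}$ gives local integral connections. The possible values of an integral connection at a point form an affine space \cite[\S A.2]{CY}. So a partition of unity gives a global one.

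\smallskip
\noindent\emph{Step 3: the normal form.} We can now apply the theorem quoted above. The pseudogroup $\Gamma(\cH,\Omega)$ is an isomorphic prolongation of $\Gamma$ along $s$. It is in normal form, since the map induced by $\phi$ sends $[\phi]^{l+1}_x$ to the unit at $\phi(x)$. The prolongation is continuous: the $r$-jet of the induced map at $h$ depends continuously on $h$ and $j^{r+m}_{s(h)}\phi$, and it projects to $j^r_{s(h)}\phi$.

Choose an open subset $V$ of the original open set on which $\cN$ has constant rank. We claim that $\cN=\cB$ on $V$. Let $F\subset\cM$ be the annihilator of $\fk^l$. Then $\cM_0\subset F\subset\cM_m$, and $F$ is locally generated by the operators $\xi\mapsto\xi_{\alpha\beta}$ with $|\alpha|\le l$. If $X$ is a section of $\cN$, then $\nabla_X$ maps these generators into $F$, by \eqref{eq:symbol}. So $\nabla_XF\subset F$ and $X$ is $m$-bounded, as claimed.

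Put $P=t^{-1}(V)$, so that $s:P\to\Gamma\cdot V$ is a surjective submersion. By \eqref{eq:symbolaction}, over $V$ we have
\[
\cS^0=\{(v,\alpha)\mid v-\rho(\alpha)\in\cB\},
\]
which has constant rank. By \eqref{eq:dt} and the invariance of $\cB$, the systatic foliation is $(ds)^{-1}(\cB)$. Finally, shrink $V$ as in Corollary \ref{cor:generic} to make $\cS$ integrable.
\end{proof}

\subsection{Proof of the Minimal Model Theorem}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
Let $M^\circ$ be the union of the sets $U$ given by Proposition \ref{prop:normalform}. It is open, dense and invariant, so it equals $M$ in the transitive case. Fix such a $U$ and its normal form $(P,\Omega)$. Theorem \ref{thm:reduction} provides a reduction $\Gamma_{\min}$ over a manifold $B$ of dimension $\operatorname{codim}\cB$.

Let $x\in U$ and $p\in s^{-1}(x)$. Identifying a neighborhood of $p$ with an open subset of $\hat P$, we obtain local prolongations
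\[
(\Gamma,x)\ \xleftarrow{\ s\ }\ (\Gamma(P,\Omega),p)\ \xrightarrow{\ \pi\ }\ (\Gamma_{\min},o),\qquad\ker d\pi=(ds)^{-1}(\cB).
\]
Write $\cR^P$ and $\cR^B$ for the rigid directions over $P$ and $B$. Proposition \ref{prop:invariance} and Lemma \ref{lem:RB} give, near $p$,
\[
\cR^P=(ds)^{-1}(\cR)\subset(ds)^{-1}(\cB)=\ker d\pi\subset(d\pi)^{-1}(\cR^B)=\cR^P.
\]
So equality holds throughout. Thus $\cR=\cB$ on $U$, and $\cR^B=0$ near $o$.

Now consider the class of pointed generalized pseudogroups that are local prolongations of $(\Gamma_{\min},o)$. It contains $(\Gamma(P,\Omega),p)$. Let $(\tG,q)\to(\Gamma',x')$ be any local prolongation, with base map $\pi'$. If $(\Gamma',x')$ is in the class, then so is $(\tG,q)$, by composition. Conversely, suppose that $(\tG,q)$ is in the class, with base map $\tilde\pi$. Proposition \ref{prop:invariance} gives, near $q$,
\[
\ker d\pi'\subset\cR^{\tG}=(d\tilde\pi)^{-1}(\cR^B)=\ker d\tilde\pi.
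\]
By Lemma \ref{lem:factor}, $(\Gamma',x')$ is in the class too. So the class is the entire local Cartan equivalence class of $(\Gamma,x)$. This completes the proof of 1 and proves 2, since a submersion between manifolds of equal dimension is a local diffeomorphism.

For 3, if two pseudogroups are locally Cartan equivalent, then each minimal model is a local prolongation of the other. Their bases have the same dimension, so they are locally isomorphic. The converse follows from 1.
\end{proof}

\begin{remark}
The proof shows that $\cR=\cB$ on $M^\circ$. So the optimal dimension $\mu$ is determined by the linearized defining equations alone. By \eqref{eq:joint}, $\mu=0$ exactly when the ranks of the $A^k$ are bounded, that is, when $\Gamma$ has finite type. In that case the minimal model is a Lie group.
\end{remark}

\section{Examples}\label{sec:examples}

The first example shows that the condition in Theorem \ref{thm:reduction} can fail. The second compares the minimal model with the standard reductions. The last two show that the restrictions in Theorem \ref{thm:minimal} to a dense open set and to continuous equivalences are needed.

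\begin{example}[A normal form with no reduction]
Let $A\to N$ be a non-integrable transitive Lie algebroid \cite{AM}, regarded as a Cartan algebroid with $\sigma=0$. Cover $N$ by countably many contractible open sets. Over each of them $A$ is integrable, and a source fiber with its Maurer-Cartan form is a realization. Let $P$ be the disjoint union of these. By \eqref{eq:diagonal}, $\ker\theta=\Delta$ is a foliation of $P\times_NP$ whose leaves are locally graphs of symmetries. So $\Gamma(P,\Omega)$ is in normal form. Here $\cS=A$, so no locally isomorphic realization can be reduced along its systatic foliation.
\end{example}

\begin{example}[The standard reductions are not minimal]
Let $x,v\in\R$ and $y,u\in\R^n$. Consider the transitive regular Lie pseudogroup generated by
\[
(x,y,u,v)\longmapsto\big(x+a,\ y+b,\ u+f(x)+g'(x)\,y,\ v+g(x)\big),
\]
where $a,b$ are constants and $f,g$ are arbitrary functions. The normal forms used in \cite{CY} live on $J^k\Gamma$, $k\ge1$. At the origin, the symbol space of $J^k\Gamma$ contains the homogeneous vector field
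\[
x^k\partial_v+kx^{k-1}\textstyle\sum_iy_i\partial_{u_i}.
\]
Its derivative in a constant direction vanishes only if that direction lies in $\langle\partial_u,\partial_v\rangle$, and these directions annihilate the whole symbol space. By \eqref{eq:symbolaction}, the systatic reduction of $J^k\Gamma$ therefore has a base of dimension $n+1$, for every $k$.

On the other hand, $\partial_{y_i}$, $\partial_{u_i}$ and $\partial_v$ are bounded, since their squares annihilate the components of all elements of $L$. The field $\partial_x$ is not bounded. So $\cR=\ker dx$ and $\mu=1$.
\end{example}

\begin{example}[A point with no minimal model]\label{ex:exceptional}
Choose smooth functions $e,f\ge0$ on $\R$ such that $e(\lambda)>0$ exactly when $\lambda>0$, and $f(\lambda)>0$ exactly when $\lambda<0$. Take coordinates $\lambda,\tau,a,u\in\R$ and $b,c,v\in\R^2$ on $M=\R^{10}$. Let $\Gamma$ be generated by the maps that fix $\lambda$ and $\tau$ and send
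\begin{gather*}
a\mapsto a+\alpha,\qquad b\mapsto b+\beta,\qquad c\mapsto c+\gamma(\lambda)+f(\lambda)\,\alpha\,b,\\
u\mapsto u+U(\lambda,\tau),\qquad v_i\mapsto v_i+V_i(\lambda,\tau+e(\lambda)c_i).
\end{gather*}
Here $\alpha,\beta$ are constants and $\gamma,U,V_i$ are arbitrary functions. These maps are closed under composition because $ef=0$. They are the solutions of first-order equations, and $J^k\Gamma$ is smoothly parametrized by the source, $\alpha$, $\beta$ and the $k$-jets of $\gamma,U,V_i$. So $\Gamma$ is a regular Lie pseudogroup.

Constant values of $(\alpha,\beta,\gamma,U,V)$ define a smooth family of Lie groups $G_\lambda$, and $J^0\Gamma$ is the action groupoid of this family. The action descends along both of the projections
\[
M\to M_1=\R^6,\quad(\lambda,\tau,b,c),\qquad\qquad M\to M_2=\R^5,\quad(\lambda,\tau,a,c-f(\lambda)ab).
\]
An element of $\Gamma$ is a $G_\lambda$-valued function of $\lambda$, $\tau$ and $e(\lambda)c$, and such a function descends to both quotients. Thus $\Gamma$ is a continuous isomorphic prolongation of generalized pseudogroups $\Gamma_1$ over $M_1$ and $\Gamma_2$ over $M_2$.

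Suppose that $(\Gamma_1,0)$ and $(\Gamma_2,0)$ were local prolongations of a single generalized pseudogroup. Its base would have dimension at most $5$. So the base map on $M_1$ would have a nonzero vertical bundle $\mathcal V$, and $\mathcal V\subset\cR$ by Proposition \ref{prop:invariance}.

A rigid vector at a point $y$ annihilates each function $h\in\{\lambda,\tau,\tau+ec_1,\tau+ec_2\}$. To see this, take $U$ or $V_i$ to be $(h-h(y))^{k+1}$. Hence $\mathcal V\subset\langle\partial_{b_1},\partial_{b_2}\rangle$ where $\lambda>0$, and by continuity at the origin too.

Now take a point $y=(\lambda,0,0,0)$ with $\lambda<0$ small, and the element with $\alpha\ne0$ small and all other parameters zero. It fixes $y$, and it preserves $\mathcal V$ because its germ is close to the unit. Its differential at $y$ is $\id+f(\lambda)\alpha T$, where $T=\sum_idb_i\otimes\partial_{c_i}$. So $T\mathcal V_y\subset\mathcal V_y$, and in the limit $T\mathcal V_0\subset\mathcal V_0$. Together with $\mathcal V_0\subset\langle\partial_{b_1},\partial_{b_2}\rangle$, this forces $\mathcal V_0=0$, a contradiction. Hence $(\Gamma,0)$ has no universal model in the sense of Theorem \ref{thm:minimal}.
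\end{example}

\begin{example}[Discontinuous equivalences]\label{ex:wild}
The definition of Cartan equivalence in \cite{CY} involves only the \'etale topology. With that definition, both uniqueness and the dimension bound fail.

For uniqueness, let $h:\R\to\R^2$ be an isomorphism of abstract groups. The translations of $\R^3$ by the vectors $(a,h(a))$ generate a common isomorphic prolongation of the translation pseudogroups of $\R$ and $\R^2$. Their minimal models are the Lie groups $\R$ and $\R^2$, which are not locally isomorphic.

For the dimension bound, let $\Gamma$ act on $\mathbb C\times\R\times\mathbb C$ by $(z,t,w)\mapsto(z,t,w+u(z,t))$, where $u_{\bar z}=0$ and $u_{tt}=u_z$. The derivatives $\partial_t^ju$ are independent at a point. Let $X$ have components $a$ and $b$ along $z$ and $t$. The leading term of $X^ju$ is $a^j\partial_t^{2j}u$ where $a\ne0$, and it is $b^j\partial_t^ju$ on open sets where $a=0$. So only the $w$-directions are bounded, and $\mu=3$.

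However, by Cauchy's estimates every solution is analytic in $t$, and the series
\[
u=\sum_{j\ge0}\Big(\frac{t^{2j}}{(2j)!}\,u_0^{(j)}(z)+\frac{t^{2j+1}}{(2j+1)!}\,u_1^{(j)}(z)\Big)
\]
converges for all $t$ on the domain of any holomorphic $u_0,u_1$. Applying this with any initial time, we see that germs of solutions at $(z,t)$ correspond bijectively to germs of pairs $(u_0,u_1)$ at $z$. So $\Gamma$ is an isomorphic prolongation of the holomorphic sections of the bundle of groups $\mathbb C\times\mathbb C^2\to\mathbb C$, whose base has real dimension $2$. This prolongation is given by a differential operator of infinite order, and it is not continuous.
\end{example}

\end{document}
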